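\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\TV}{\mathrm{TV}}
\newcommand{\mix}{\mathrm{mix}}
\newcommand{\T}{\mathbb T}
\newcommand{\cL}{\mathcal L}

\title{Long-range expanders: a short proof of cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
In a long-range expander, the neighborhoods of every vertex set grow as fast as the degree allows, up to a constant factor. Altschuler recently proved that random walk on such graphs has cutoff, with the same location and Gaussian profile as on Ramanujan graphs. We give a shorter proof of the full theorem. A Calder\'on--Zygmund stopping argument on the covering tree shows that any small set can be enlarged, by a factor $O(\log n)$ in size, so that the nonbacktracking walk becomes a constant factor more likely to end there. Since probabilities cannot exceed one, small sets are unlikely, and Cauchy--Schwarz then yields mixing. The proof uses neither entropy nor the chain on oriented edges.
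\end{abstract}
\maketitle

\section{Introduction}

Let $G=(V,E)$ be a connected simple graph on $n$ vertices, regular of a fixed degree $d\ge3$, and put $q:=d-1$. We write $A$ for its adjacency matrix, $1=\lambda_1>\lambda_2\ge\dots\ge\lambda_n$ for the eigenvalues of $A/d$, and $\pi$ for the uniform law on $V$. For an integer $r$, let $B(S,r)$ be the set of vertices at distance at most $r$ from $S$, which is empty if $r<0$. Since $d/(q-1)\le3$, counting paths gives
\begin{equation}\label{eq:volume}
 |B(S,r)|\le 3q^r|S|,
\end{equation}
both in $G$ and in the infinite $d$-regular tree. The following property asks for the reverse inequality, up to a constant. It comes from the work of Altschuler, Dodos, Tikhomirov and Tyros on nonlinear spectral gaps \cite{ADTT}, and we use the formulation of \cite{Alt}.

\begin{definition}[Long-range expansion]
Let $c\in(0,1]$. We call $G$ a \emph{$c$-long-range expander} if
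\begin{equation}\label{eq:lre}
 |B(S,r)|\ge\min\left\{\frac{3n}4,\ c|S|q^r\right\}
 \qquad\text{for all $S\subseteq V$ and all integers $r\ge0$.}
\end{equation}
\end{definition}

As noted in \cite{Alt}, such a graph has a spectral gap. Fix $r$ with $cq^r\ge2$, and let $|S|\le n/2$. By \eqref{eq:lre}, the set $B(S,r)\setminus S$ has at least $|S|/2$ vertices. Each is within distance $r$ of the outer endpoint of an edge leaving $S$, so by \eqref{eq:volume} there are at least $\phi d|S|$ such edges, where $\phi=1/(6dq^r)$. Cheeger's inequality \cite[Theorem~13.10]{LPW} states that this edge bound, for all $|S|\le n/2$, implies
\begin{equation}\label{eq:gap}
 1-\lambda_2\ge\gamma:=\phi^2/2.
\end{equation}

\subsection{Dynamics}
For a transition matrix $P$ on $V$, let $t_{\mix}(\varepsilon)$ be the least $t$ such that $\|P^t(x,\cdot)-\pi\|_{\TV}\le\varepsilon$ for every $x$, where $\|\cdot\|_{\TV}=\frac12\|\cdot\|_1$. A sequence of walks has \emph{cutoff} at times $t_n$ if $t_{\mix}(\varepsilon)/t_n\to1$ for each $\varepsilon\in(0,1)$.

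Cutoff with a Gaussian profile was established for random regular graphs by Lubetzky and Sly \cite{LS}, and for all nonbipartite Ramanujan graphs by Lubetzky and Peres \cite{LP}. Other proofs of cutoff in the Ramanujan case are due to Hermon \cite{Hermon}, Bordenave and Lacoin \cite{BL}, and Ozawa \cite{Ozawa}. Altschuler showed by a brief Chebyshev polynomial argument that Ramanujan graphs are long-range expanders, and by an example that the converse fails \cite[Theorem~1.7]{Alt}. We neither use nor reprove those two facts. Our subject is the cutoff theorem of the same paper, which extends the Lubetzky--Peres theorem to this larger class.

\begin{theorem}[Cutoff and Gaussian profile {\cite[Theorem~1.12]{Alt}}]\label{thm:main}
Fix $d\ge3$, $c\in(0,1]$ and $\eta>0$. Consider a sequence of $d$-regular $c$-long-range expanders with $n\to\infty$ and $\lambda_n\ge-1+\eta$. Put
\[
 P=\frac Ad,\qquad t_n=\frac d{d-2}\log_qn,\qquad
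 \tau=\sqrt{\frac{4d(d-1)}{(d-2)^3}},
\]
and let $\Phi$ be the standard normal distribution function. For each fixed $z\in\mathbb R$,
\begin{equation}\label{eq:profile}
 \max_{x\in V}\left|
 \bigl\|P^{\lfloor t_n+z\sqrt{\log_qn}\rfloor}(x,\cdot)-\pi\bigr\|_{\TV}
 -\Phi\left(-\frac z\tau\right)\right|\longrightarrow0.
\end{equation}
Consequently, for each fixed $\varepsilon\in(0,1)$,
\begin{equation}\label{eq:tmix}
 t_{\mix}(\varepsilon)=t_n-\tau\Phi^{-1}(\varepsilon)\sqrt{\log_qn}+o(\sqrt{\log n}).
\end{equation}
\end{theorem}

The same proof covers the lazy walk.

\begin{corollary}[Lazy walk {\cite[Corollary~1.13]{Alt}}]\label{cor:lazy}
With no assumption on $\lambda_n$, the conclusions \eqref{eq:profile} and \eqref{eq:tmix} hold for
\[
 P=\frac12\left(I+\frac Ad\right),\qquad t_n=\frac{2d}{d-2}\log_qn,\qquad
 \tau=\sqrt{\frac{2d(d^2+4d-4)}{(d-2)^3}}.
\]
\end{corollary}

\subsection{Comparison of the proofs}
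The difficulty is to show that the endpoint of a nonbacktracking random walk (NBRW) of length about $\log_qn$ is well spread out. The proof in \cite[Section~3]{Alt} first transfers \eqref{eq:lre} to the directed graph of oriented edges. It then bounds the entropy of the walk by an induction over all starting sets. Each step builds a forest of shortest paths, splits the walk according to when and through which edge it leaves the forest, and restarts it. Finally, Ozawa's entropy-production inequality \cite{Ozawa} converts the entropy bound into mixing.

We keep the walk fixed and enlarge its target. Given a small set $F$, consider the positions from which the walk, with $r$ steps left, is nearly certain to end in $F$. Long-range expansion, applied in $G$ itself, shows that there are only $O(q^{-r}|F|)$ of them. The balls of radius $r+2$ around these positions, over all $r$, therefore form a set $F'$ of size $O(|F|\log n)$. Stopping the walk just before it can reach such a position shows that $F$ is less likely than $F'$ by a constant factor, and we iterate. Apart from Cheeger's inequality and the classical limit theorems for independent sums, everything is proved below.

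\section{Cutoff}

In this section $G$ is a $c$-long-range expander and $x\in V$ is an arbitrary starting vertex. No constant or error term depends on $x$.

\subsection{The NBRW}
Let $\T$ be the infinite $d$-regular tree whose vertices are the finite nonbacktracking paths from $x$. Its root is the path of length zero, and the children of a path are its one-step extensions. The endpoint map $p:\T\to V$ sends the neighbors of $w$ bijectively to those of $p(w)$. Hence it sends the ball of radius $r$ about $w$ onto $B(p(w),r)$.

Fix an integer $1\le h\le\log_qn$. We call the vertices of $\T$ at depth $h$ \emph{leaves}, and for $0\le r\le h$ we say that a vertex at depth $h-r$ has \emph{height} $r$. Let $\cL(w)$ be the set of leaves descending from $w$, where every vertex counts as its own descendant. Let $\nu$ be the image under $p$ of the uniform law on the leaves. This is the endpoint law of the NBRW of length $h$.

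\begin{proposition}[Small sets are unlikely]\label{prop:small}
There are $C\ge1$ and $\delta\in(0,1)$, depending only on $d$ and $c$, such that for every $F\subseteq V$ and every integer $k\ge0$,
\[
 |F|\le\frac{q^h}{(Ch)^k}\qquad\Longrightarrow\qquad\nu(F)\le(1-\delta)^k.
\]
\end{proposition}

We prove this with the following constants. Let $j$ be the least integer with $q^j\ge12/c$, and set
\[
 \delta=\frac1{3q^{4j}},\qquad C_0=\frac{18q^{4j}}c,\qquad C=3q^2C_0.
\]

\subsection{From set growth to small sets}
Long-range expansion enters through the observation that a small set can nearly contain only a few balls.

\begin{lemma}\label{lem:balls}
Let $W\subseteq V$ and let $\ell\ge0$ be an integer, with $|W|\le n/4$ and $q^\ell\le n/4$. Then
\[
 U=\bigl\{y\in V:|B(y,\ell)\setminus W|\le\tfrac12cq^\ell\bigr\}
 \qquad\text{satisfies}\qquad |U|\le\frac{2|W|}{cq^\ell}.
\]
\end{lemma}

\begin{proof}
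Otherwise, take a minimal $S\subseteq U$ with $c|S|q^\ell>2|W|$. By minimality, $c|S|q^\ell\le2|W|+cq^\ell\le3n/4$. So \eqref{eq:lre} gives
\[
 c|S|q^\ell\le|B(S,\ell)|\le|W|+\tfrac12c|S|q^\ell,
\]
contrary to the choice of $S$.
\end{proof}

Given $F\subseteq V$, call a vertex $w\in\T$ of depth at most $h$ \emph{dense} if at most a $\delta$-fraction of the leaves in $\cL(w)$ project outside $F$. Put
\[
 S_r=\{p(w):w\text{ is dense and has height }r\}\subseteq V.
\]

\begin{lemma}\label{lem:dense}
If $|F|\le q^h/C$, then $|S_r|\le C_0q^{-r}|F|$ for all $0\le r\le h$.
\end{lemma}

\begin{proof}
A dense vertex has a leaf projecting into $F$, so $S_r\subseteq B(F,r)$ and $|S_r|\le3q^r|F|$. This suffices when $r<j$. Suppose then that $r\ge j$. We apply Lemma~\ref{lem:balls} with $\ell=r-j$ and $W=B(F,2j)$, which is allowed because $q^\ell\le q^{-j}n\le n/4$ and $|W|\le3q^{2j}|F|\le n/4$.

Let $w$ be dense of height $r$, and choose a descendant $u$ at distance $j$ from $w$. We claim that $p(u)\in U$. Consider any $w'\in\T$ within distance $\ell$ of $u$. Since $u$ has height $\ell$, the depth of $w'$ is at most $h$. If $w'$ does not descend from $w$, the path from $u$ to $w'$ passes through $w$, so $w'$ is within distance $\ell-j=r-2j$ of $w$. If $w'$ does descend from $w$, it is within distance $r-2j$ of $w$ or within distance $2j$ of $\cL(w)$. Projecting to $G$ gives
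\[
 B(p(u),\ell)\setminus W\ \subseteq\ B(p(w),r-2j)\ \cup\ B\bigl(p(\cL(w))\setminus F,\,2j\bigr).
\]
As $w$ is dense, $|p(\cL(w))\setminus F|\le\delta|\cL(w)|\le3\delta q^r=q^{r-4j}$. By \eqref{eq:volume}, the right-hand side above has at most $6q^{r-2j}=6q^{-j}q^\ell\le\frac12cq^\ell$ vertices, which proves the claim.

It follows that $S_r\subseteq B(U,j)$, and therefore
\[
 |S_r|\le3q^j|U|\le3q^j\cdot\frac{6q^{2j}|F|}{cq^{r-j}}=C_0q^{-r}|F|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:small}]
We use induction on $k$, the case $k=0$ being trivial. Let $k\ge1$ and $|F|\le q^h/(Ch)^k$. Lemma~\ref{lem:dense} gives $|S_h|\le C_0/C<1$, so the root is not dense. Together with \eqref{eq:volume}, it also shows that
\[
 F'=\bigcup_{r=0}^{h-1}B(S_r,r+2)
 \qquad\text{satisfies}\qquad |F'|\le3q^2C_0h|F|=Ch|F|.
\]
Thus $\nu(F')\le(1-\delta)^{k-1}$ by induction, and it remains to prove that $\nu(F)\le(1-\delta)\nu(F')$.

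Descend from the root to a uniform leaf $Y$, choosing a uniform child at each step. Let $\mathcal E$ be the event that this path visits a vertex with a dense child, and on $\mathcal E$ let $w$ be the first such vertex.

If $p(Y)\in F$, then $Y$ is dense, so $\mathcal E$ occurs. On $\mathcal E$, the vertex $w$ is not dense, since it is either the root or a child of a vertex with no dense child. Given the path up to $w$, the leaf $Y$ is uniform in $\cL(w)$. Hence
\[
 \nu(F)\le(1-\delta)\Pr(\mathcal E).
\]
Finally, if the dense child of $w$ has height $r$, then every leaf in $\cL(w)$ is within distance $r+2$ of that child. So $\mathcal E$ implies $p(Y)\in F'$, and $\Pr(\mathcal E)\le\nu(F')$.
\end{proof}

\begin{remark}[Related methods]
The last argument is the Calder\'on--Zygmund stopping argument, in the form used for the Krylov--Safonov ``growing ink spots'' lemma; see \cite[Lemma~4.2]{CC}. Iterated enlargements of this kind are also used in the study of maximal operators, by Hagelstein and Stokolos \cite{HS} and by Hagelstein and Parissis \cite[Theorem~2]{HP}. Two further features have counterparts in \cite{Alt}. Lemma~3.2 there also advances a bounded number of steps to make the backward direction negligible, and Lemma~3.3 also gains a constant probability at the price of a factor $O(h)$. Our contribution is to see that \eqref{eq:lre} bounds the size of the enlargement $F'$.
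\end{remark}

The remaining steps are standard. The truncation below is common in proofs of cutoff on expanders (see, e.g., \cite{BLPS}). The reduction to the radial walk comes from \cite{LS,LP}, and the use of a hitting time follows \cite[Section~3]{BL}.

\subsection{From small sets to mixing}
From now on, $P$ is the matrix of either Theorem~\ref{thm:main} or Corollary~\ref{cor:lazy}. By \eqref{eq:gap}, its eigenvalues on mean-zero vectors have absolute value at most a constant $\rho<1$. We may take $\rho=1-\min\{\gamma,\eta\}$ in the first case and $\rho=1-\gamma/2$ in the second. Set
\[
 h=\lfloor\log_qn\rfloor,\qquad s=\lceil h^{1/3}\rceil.
\]

\begin{lemma}\label{lem:smooth}
As $n\to\infty$, we have $\|\nu P^t-\pi\|_{\TV}\to0$ uniformly over $t\ge s$.
\end{lemma}

\begin{proof}
Put $k=\lceil h^{1/4}\rceil$ and $F=\{y:\nu(y)>(Ch)^kq^{-h}\}$. Then $|F|\le q^h/(Ch)^k$, so $\nu(F)\le(1-\delta)^k$ by Proposition~\ref{prop:small}. The restriction $\mu=\nu\mathbf1_{F^c}$ satisfies $\|\mu\|_2^2\le(Ch)^kq^{-h}\le q(Ch)^k/n$, with norms taken in counting measure. Write
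\[
 \nu-\pi=\bigl(\nu\mathbf1_F-\nu(F)\pi\bigr)+\bigl(\mu-\nu(F^c)\pi\bigr).
\]
The first term has $\ell_1$ norm at most $2\nu(F)$. The second is the orthogonal projection of $\mu$ onto the mean-zero vectors. By Cauchy--Schwarz, for $t\ge s$,
\[
 \|\nu P^t-\pi\|_1\le2\nu(F)+\sqrt n\,\rho^t\|\mu\|_2
 \le2(1-\delta)^k+\rho^s\sqrt{q(Ch)^k}.
\]
This tends to zero because $k\to\infty$ and $k\log(Ch)=o(s)$.
\end{proof}

\subsection{The Gaussian profile}
Let $\theta=1$ for the simple walk and $\theta=1/2$ for the lazy walk. Start a walk at the root of $\T$ that moves to a uniform neighbor with probability $\theta$ and otherwise stays put. Its image under $p$ is the $P$-walk from $x$. Its depth $R_t$ can be realized as
\[
 R_0=0,\qquad R_t=|R_{t-1}+\xi_t|,
\]
where the $\xi_t$ are independent and take the values $1,-1,0$ with probabilities $\theta q/d,\ \theta/d,\ 1-\theta$. Their mean is $v=\theta(d-2)/d>0$ and their variance is $\sigma^2=\theta-v^2$. Substitution shows that, in both cases,
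\begin{equation}\label{eq:constants}
 t_n=v^{-1}\log_qn,\qquad\tau^2=\sigma^2/v^3.
\end{equation}

The difference $R_t-\sum_{i\le t}\xi_i$ is nonnegative and changes only on steps taken from depth zero. By the strong law, $R_t\to\infty$ almost surely, so this difference is eventually constant. The central limit theorem therefore yields
\begin{equation}\label{eq:clt}
 \frac{R_t-vt}{\sigma\sqrt t}\Longrightarrow\mathcal N(0,1).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:lazy}]
Let $t=\lfloor t_n+z\sqrt{\log_qn}\rfloor$, and let $\kappa$ be the first time the tree walk reaches depth $h$. The automorphisms of $\T$ fixing the root preserve $\kappa$ and the law of the walk, and they act transitively on the leaves. So, given $\kappa=i\le t$, the position at time $i$ is a uniform leaf, and the projected position at time $t$ has law $\nu P^{t-i}$. By Lemma~\ref{lem:smooth}, this law is within $o(1)$ of $\pi$, uniformly over $i\le t-s$. Averaging over $\kappa$ gives
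\[
 \|P^t(x,\cdot)-\pi\|_{\TV}\le\Pr(\kappa>t-s)+o(1)\le\Pr(R_{t-s}<h)+o(1).
\]
In the other direction, $R_t\le h-s$ forces the projected walk to lie in $B(x,h-s)$, whose $\pi$-measure is at most $3q^{-s}$ by \eqref{eq:volume}. Thus
\[
 \|P^t(x,\cdot)-\pi\|_{\TV}\ge\Pr(R_t\le h-s)-o(1).
\]
By \eqref{eq:constants}, we have $(h-vt)/(\sigma\sqrt t)\to-zv^{3/2}/\sigma=-z/\tau$. Since $s=o(\sqrt t)$, both bounds converge to $\Phi(-z/\tau)$ by \eqref{eq:clt}. Neither depends on $x$, so \eqref{eq:profile} holds.

Finally, the distance to $\pi$ is nonincreasing in time, while $\Phi(-z/\tau)$ is strictly decreasing in $z$ and equals $\varepsilon$ at $z=-\tau\Phi^{-1}(\varepsilon)$. Applying \eqref{eq:profile} on either side of this value gives \eqref{eq:tmix}.
\end{proof}

\end{document}
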